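\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\begin{document}
\title{A Sum Rule for the Electromagnetic Contribution to the Nucleon Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angular momentum $J_\gamma$ of the electromagnetic field of the nucleon
is expressed, at order $\alpha$ and to all orders in the strong interaction,
as an integral over electroproduction amplitudes. Besides the inclusive
structure functions, the sum rule contains functions weighted by the spin of
the hadronic final state, and a Wronskian of transition form factors.
Formulas of the same accuracy are found for the helicity-flip distribution
$E_\gamma(x)$ and the orbital angular momentum distribution of the photon.
The classical charge--dipole angular momentum and the one-loop result for the
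electron are limiting cases. The elastic term is a single integral over the
Sachs form factors. With dipole form factors it is $1.27\times10^{-3}\hbar$
for the proton and $0.22\times10^{-3}\hbar$ for the neutron.
\end{abstract}
\maketitle

\section{Introduction}

Polarized deep inelastic scattering shows that quark spins supply only part
of the spin of the nucleon \cite{emc}. With electromagnetism included, the
gauge invariant decomposition of Ji \cite{ji} reads
\begin{equation}
\label{ji}
\frac12=\sum_qJ_q+J_g+J_\gamma ,\qquad
J_\gamma=\frac12\int_0^1dx\,x\,[H_\gamma(x)+E_\gamma(x)] .
\end{equation}
Here $J_\gamma$ is the expectation value of
$\int{\bf r}\times({\bf E}\times{\bf B})\,d^3r$ along the spin, and
$H_\gamma$, $E_\gamma$ are the generalized distributions of the photon in the
nucleon at zero momentum transfer. The decomposition of Jaffe and Manohar
\cite{jm} contains instead the photon helicity and orbital distributions,
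$\Delta\gamma(x)$ and $\ell_\gamma(x)$.

Singleton \cite{singleton} drew attention to the photon terms. He estimated
them from the classical field angular momentum of a charge at position
${\bf R}$ relative to a magnetic dipole ${\bf m}$, which in Gaussian units is
\begin{equation}
\label{classical}
{\bf L}_{em}=\frac{e\,{\bf m}}{R}-\frac{e\,{\bf R}\,({\bf m}\cdot{\bf R})}{R^3}.
\end{equation}
A quark--diquark picture gave $0.15\hbar$ with a current quark mass, and one
or two orders of magnitude less with a constituent mass.

Two of the four distributions have since been freed from models. Manohar,
Nason, Salam and Zanderighi \cite{lux} expressed $H_\gamma$ and $\Delta\gamma$
through the inclusive structure functions. It follows that photons carry up to
about $0.5\%$ of the proton momentum \cite{nnpdf}, and that
$\int_{0.001}^1\Delta\gamma\,dx=0.0049\pm0.0008$ at $10$ GeV$^2$ \cite{dfpv}.
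The other two, $E_\gamma$ and $\ell_\gamma$, depend on where the photon is, so
they need more than the forward hadronic tensor. For an electron they are
known at one loop \cite{bhms,jsyzz}. For hadrons, Hagiwara, Tong and Xiao
\cite{htx} found the spin-averaged momentum form factor of the photon field in
the elastic, small-$x$ approximation. Asmaee and Azizi \cite{aa} estimated the
photon gravitational form factors of the proton, including the angular
momentum form factor, with QCD sum rules. We know of no model-independent
expression for $E_\gamma$, $\ell_\gamma$ or $J_\gamma$.

In this paper we derive all three, Eqs.~(\ref{HE}), (\ref{L}) and
(\ref{sumrule}). As in Refs.~\cite{lux,htx}, we trade the field for the
current and insert a complete set of hadronic states. The new step is to take
the derivative with respect to the momentum transfer exactly, for intermediate
states of any mass and spin.

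\section{Field Angular Momentum of a Composite Source}

We use $e^2=4\pi\alpha$, $a^+=a^0+a^3$, $\bar x=1-x$, and transverse indices
$i,j=1,2$. The nucleon has mass $M$. Take light-front helicity states with
$p^+=p'^+=M$ and ${\bf p}'_\perp=-{\bf p}_\perp=\bm\Delta/2$. For $0<x<1$ the
light-front correlator of two field strengths is the $2\times2$ spin matrix
\begin{equation}
\label{Phi}
\Phi^{ij}=\frac1{M^2}\sum_X\delta\Big(\bar x-\frac{p_X^+}{M}\Big)\,
\delta^2({\bf k}+{\bf p}_{X\perp})\,
\langle p'|F^{+i}(0)|X\rangle\langle X|F^{+j}(0)|p\rangle .
\end{equation}
With ${\bf b}=-i\nabla_\Delta$, and $\bm\Delta\to0$ at the end, the standard
definitions \cite{ji,burkardt,wigner} are
\begin{align}
xH_\gamma&=\tfrac12\int d^2k\,\tr\Phi^{ii}, &
xE_\gamma&=\tfrac M2\int d^2k\,\tr[(\bm\sigma\times{\bf b})_3\Phi^{ii}],
\nonumber\\
x\Delta\gamma&=-\tfrac i2\int d^2k\,\tr[\sigma_3\epsilon^{ij}\Phi^{ij}], &
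x\ell_\gamma&=\tfrac12\int d^2k\,\tr[\sigma_3({\bf b}\times{\bf k})_3\Phi^{ii}].
\label{defs}
\end{align}

Let $W\ge M$ be the mass of $X$, and put $K=p-p_X$. For ${\bf p}_\perp=0$ and
$k=|{\bf k}|$,
\begin{equation}
\label{Q2}
Q^2\equiv-K^2=\frac{k^2+xW^2-x\bar xM^2}{\bar x}>0 .
\end{equation}
Since $K$ is spacelike, Maxwell's equation
$\partial^2F^{\mu\nu}=e(\partial^\mu j^\nu-\partial^\nu j^\mu)$ can be
inverted with no homogeneous term:
\begin{equation}
\label{maxwell}
\langle X|F^{+i}(0)|p\rangle=-\frac{ie}{Q^2}\Psi^i,\qquad
\Psi^i=\langle X|K^+j^i-K^ij^+|p\rangle .
\end{equation}
At order $\alpha$ the states in $\Psi^i$ are those of pure QCD. We normalize
them by $\sum_X=\int d^4p_X(2\pi)^{-3}\sum_r$, where $r$ labels the states of
mass $W$ at rest. Then $\Psi^i$ is a linear map from the two nucleon spin
states to the space labelled by $r$. We write ${\bf S}$ for the angular
momentum operator on that space.

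Transverse light-front boosts leave $F^{+i}$ and all spin labels unchanged.
Hence $\Psi^i$ depends on transverse momenta only through
$\bar x{\bf p}_\perp-{\bf p}_{X\perp}$, which equals
${\bf k}\pm\bar x\bm\Delta/2$ in the two factors of Eq.~(\ref{Phi}). The
operator ${\bf b}$ therefore turns $\Psi^\dagger\Psi$ into
$\frac i2\bar x(\Psi^\dagger\nabla_k\Psi-\nabla_k\Psi^\dagger\,\Psi)$, where
the index $i$ is summed. Derivatives of real scalar factors cancel in this
combination. This applies to $1/Q^2$, and also to the Lorentz invariant cutoff
$Q^2<\Lambda^2$ with which we regulate each field. Using
$d^2k=\frac12\bar x\,dQ^2d\phi$ we find
\begin{equation}
\label{master}
\{xH_\gamma,\,x\Delta\gamma,\,xE_\gamma,\,x\ell_\gamma\}
=\frac{\alpha}{4\pi M^2}\int dW^2\int^{\Lambda^2}\frac{dQ^2}{Q^4}\,
\{{\cal H},{\cal S},{\cal E},{\cal L}\},
\end{equation}
where the integration is restricted to $k^2\ge0$ and
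\begin{align}
{\cal H}&=\tfrac12\tr\Psi^\dagger\Psi, &
{\cal E}&=\tfrac12M\bar x\Imm\tr\big[\sigma_\phi\Psi^\dagger\partial_k\Psi
-k^{-1}\sigma_\rho\Psi^\dagger\partial_\phi\Psi\big],\nonumber\\
{\cal S}&=-\tfrac i2\tr[\sigma_3\epsilon^{ij}\Psi^{i\dagger}\Psi^j], &
{\cal L}&=\tfrac12\bar x\Imm\tr[\sigma_3\Psi^\dagger\partial_\phi\Psi].
\label{traces}
\end{align}
The subscripts $\rho$ and $\phi$ denote radial and azimuthal components in the
${\bf k}$ plane. At fixed $x$ the domain of integration is bounded and stays
away from $Q^2=0$. We make the usual assumption that the current matrix
elements are differentiable in the nucleon momentum, and that the sum over
states can be differentiated term by term.

To take the derivatives we make the dependence of $\Psi$ on the direction of
$K$ explicit. In the nucleon rest frame write $K=(-\nu,q\hat{\bf z})$ and
$p_X=(\varepsilon,-q\hat{\bf z})$, so that
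\begin{equation}
\nu=\frac{W^2-M^2+Q^2}{2M},\qquad q=\sqrt{\nu^2+Q^2},\qquad
\varepsilon=M+\nu .
\end{equation}
Let $\hat{\bf z}$ have polar angles $(\theta,\phi)$, and put
$c=\cos\theta$, $s=\sin\theta$. Subscripts $x,y,z$ will refer to the axes
$\hat{\bm\theta},\hat{\bm\phi},\hat{\bf z}$, in which
$\hat{\bf e}_3=(-s,0,c)$ and $\hat{\bm\rho}=(c,0,s)$. Then $k=qs$, and we
abbreviate
\begin{gather}
A=q-\nu c,\qquad B=qc-\nu=Mx,\qquad C=Qs,\nonumber\\
D=\varepsilon c-q=Mc-A,\qquad \Gamma=A^2+B^2 .
\end{gather}
Note that $A^2=B^2+C^2$. Current conservation allows us to write
$j^0=qj_L/Q$ and $j_z=-\nu j_L/Q$. Since $Bc+qs^2=A$ and $\nu B+qA=Q^2$, the
components of $K^+j^i-K^ij^+$ are
\begin{equation}
\label{comp}
\Psi_\rho=Aj_x-Cj_L,\qquad \Psi_\phi=Bj_y .
\end{equation}
Here $j_x,j_y,j_L$ stand for matrix elements between states whose spins are
quantized along $\hat{\bf z}$. They depend only on $W$ and $Q^2$.

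These states differ from the light-front states by a rest frame rotation of
the Melosh type \cite{melosh}. Light-front boosts preserve the null direction
$(1,-\hat{\bf e}_3)$, so the rotation angle is the angle between
$\hat{\bf z}$ and the light-front axis as seen in the rest frame. For the
nucleon it is $\theta$. For $X$, boosting the null vector along $\hat{\bf z}$
gives an angle $\theta^*$ with
\begin{equation}
s^*=\sin\theta^*=\frac{Ws}{M\bar x},\qquad
c^*=\cos\theta^*=\frac{D}{M\bar x}.
\end{equation}
Thus, for any final state,
\begin{equation}
\label{rot}
\bm\Psi=e^{-i\phi S_z}e^{-i\theta^*S_y}
\big(\hat{\bm\rho}\,\Psi_\rho+\hat{\bm\phi}\,\Psi_\phi\big)
e^{i\theta\sigma_y/2}e^{i\phi\sigma_z/2}.
\end{equation}

Moving the last two factors around the traces in Eq.~(\ref{traces}) replaces
$\sigma_3$, $\sigma_\rho$, $\sigma_\phi$ by $c\sigma_z-s\sigma_x$,
$c\sigma_x+s\sigma_z$, $\sigma_y$. The derivatives become
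\begin{align}
\Psi^\dagger\partial_\phi\Psi&\to-i\Psi_a^\dagger(c^*S_z-s^*S_x)\Psi_a
+\tfrac i2\Psi_a^\dagger\Psi_a(c\sigma_z-s\sigma_x)
+\Psi_\phi^\dagger\Psi_\rho-\Psi_\rho^\dagger\Psi_\phi,\nonumber\\
\Psi^\dagger\partial_k\Psi&\to-i\dot\theta^*\Psi_a^\dagger S_y\Psi_a
+\tfrac i2\dot\theta\,\Psi_a^\dagger\Psi_a\sigma_y+\Psi_a^\dagger\dot\Psi_a .
\label{derivs}
\end{align}
The index $a=\rho,\phi$ is summed, and a dot means $\partial/\partial k$ at
fixed $x$ and $W$. Equation (\ref{Q2}) gives $\partial_kQ^2=2k/\bar x$, hence
$\dot\nu=qs/M\bar x$ and $\dot q=\varepsilon s/M\bar x$. From
$\tan\theta=k/(\nu+Mx)$ and $M\bar x=\varepsilon-qc$ we then obtain
\begin{equation}
\label{dots}
\dot\theta=\frac{c^*}{q},\quad
\dot\theta^*=\frac{Wc}{M\bar xq},\quad
\dot A=s\Big(1+\frac{\nu c^*}{q}\Big),\quad
C\dot A-A\dot C=-\frac{B^2}{C}\dot A .
\end{equation}
The last relation uses $A\dot A=C\dot C$.

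Next we list the bilinears in the current that occur. The hadronic tensor is
$\frac12j^{\mu\dagger}j^\nu$, and its standard decomposition reads
\begin{gather}
j_x^\dagger j_x=j_y^\dagger j_y=2w_T,\qquad j_L^\dagger j_L=2w_L,\qquad
j_x^\dagger j_y=2iw_{TT}\sigma_z,\nonumber\\
j_L^\dagger j_x=-2iw_{LT}\sigma_y,\qquad j_L^\dagger j_y=2iw_{LT}\sigma_x .
\label{w}
\end{gather}
In terms of the inclusive structure functions, with $x_B=Q^2/2M\nu$,
\begin{equation}
w_T=F_1,\quad w_L=\frac{F_L}{2x_B},\quad
w_{TT}=g_1-\frac{Q^2}{\nu^2}g_2,\quad w_{LT}=\frac Q\nu(g_1+g_2).
\end{equation}
The terms of Eq.~(\ref{derivs}) with $S_z$ reduce to these functions, because
angular momentum conservation about $\hat{\bf z}$ gives
\begin{equation}
S_zj_L=\tfrac12j_L\sigma_z,\quad S_zj_x=\tfrac12j_x\sigma_z+ij_y,\quad
S_zj_y=\tfrac12j_y\sigma_z-ij_x .
\end{equation}
The remaining terms define five more real functions of $W$ and $Q^2$:
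\begin{gather}
v_\parallel=\tfrac14\tr[\sigma_xj_x^\dagger S_xj_x],\quad
v_\perp=\tfrac14\tr[\sigma_xj_y^\dagger S_xj_y],\quad
v_L=\tfrac14\tr[\sigma_xj_L^\dagger S_xj_L],\nonumber\\
v_{LT}=\tfrac14\Ree\tr[\sigma_zj_L^\dagger S_xj_x],\qquad
\omega=\tfrac14\Imm\tr[\sigma_y(j_L'^\dagger j_x-j_L^\dagger j_x')].
\label{v}
\end{gather}
From here on a prime means $\partial/\partial Q^2$ at fixed $W$. A rotation by
$\pi/2$ about $\hat{\bf z}$ shows that the first three are unchanged under
$x\leftrightarrow y$. A rotation by $\pi$ shows that every trace with an odd
number of indices $x,y$ vanishes. With
\begin{equation}
N=\Gamma w_T+C^2w_L,\quad
V_1=A^2v_\parallel+B^2v_\perp+C^2v_L,\quad
V_2=A^2v_\perp+B^2v_\parallel+C^2v_L,
\end{equation}
Eq.~(\ref{comp}) therefore gives
\begin{gather}
\Psi_a^\dagger\Psi_a=2N,\qquad
\Psi_a^\dagger S_z\Psi_a=(N-2\Gamma w_{TT})\sigma_z+2ACw_{LT}\sigma_x,
\nonumber\\
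\Psi_\phi^\dagger\Psi_\rho-\Psi_\rho^\dagger\Psi_\phi
=-4iB(Aw_{TT}\sigma_z-Cw_{LT}\sigma_x),\nonumber\\
\tr[\sigma_x\Psi_a^\dagger S_x\Psi_a]=4V_1,\quad
\tr[\sigma_y\Psi_a^\dagger S_y\Psi_a]=4V_2,\quad
\tr[\sigma_z\Psi_a^\dagger S_x\Psi_a]=-8ACv_{LT},\nonumber\\
\Imm\tr[\sigma_y\Psi_a^\dagger\dot\Psi_a]
=4(C\dot A-A\dot C)w_{LT}+8AC\,\omega\,k/\bar x .
\label{list}
\end{gather}

The two quantities that need no derivative follow at once. With $z=x/x_B$,
\begin{align}
{\cal H}&=2N=2M^2x_B\Big[\Big(2-2z+z^2+\frac{2x^2M^2}{Q^2}\Big)F_2-z^2F_L\Big],
\nonumber\\
{\cal S}&=4B(cAw_{TT}+sCw_{LT})\nonumber\\
&=2M^2xx_B\Big[\Big(4-2z-\frac{4x^2M^2}{Q^2}\Big)g_1
-\frac{8x^2M^2}{zQ^2}g_2\Big].
\label{HS}
\end{align}
Inserted in Eq.~(\ref{master}), these reproduce the formulas of
Ref.~\cite{lux}, including their mass terms.

For ${\cal E}$, Eqs.~(\ref{derivs}), (\ref{dots}) and (\ref{list}) give
\begin{align}
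q{\cal E}={}&DN-2WcV_2-\frac{2B^2}{Q}(qM\bar x+\nu D)w_{LT}+4Mq^2sAC\,\omega
\nonumber\\
&+D(N-2\Gamma w_{TT}+2cAQw_{LT})-2WcV_1+4WsACv_{LT}\nonumber\\
&+4M\bar xB(Aw_{TT}-cQw_{LT}).
\label{E}
\end{align}
The first line comes from $\partial_k$ and the other two from
$\partial_\phi$. We add $q{\cal H}=2qN$, and use $q+D=\varepsilon c$ and
$M\bar x=M-B$. The new functions then enter only through
\begin{equation}
\label{u}
u_T=\varepsilon w_T-W(v_\parallel+v_\perp),\quad
u_L=\varepsilon w_L-2Wv_L,\quad
u_{LT}=Wv_{LT}+Mq^2\omega ,
\end{equation}
and we obtain
\begin{align}
\frac q2({\cal H}+{\cal E})={}&c\,\Gamma u_T+cC^2u_L+2Qs^2A\,u_{LT}
+\big[M(2AB-c\Gamma)+AC^2\big]w_{TT}\nonumber\\
&+\Big\{cQ(2B^2-C^2)+\frac MQ\big[cQ^2(cA-2B)-B^2(q+\nu c)\big]\Big\}w_{LT}.
\label{HE}
\end{align}
The trace of the first line of Eq.~(\ref{derivs}) with $c\sigma_z-s\sigma_x$
gives the orbital distribution. Since $M\bar x-cD=\varepsilon s^2$,
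\begin{equation}
\label{L}
M{\cal L}=s^2(\varepsilon N-2WV_1)+2D(c\,\Gamma w_{TT}+sACw_{LT})
-4WscACv_{LT}-M\bar x\,{\cal S}.
\end{equation}
Together with Eq.~(\ref{master}), these are the formulas for $E_\gamma(x)$ and
$\ell_\gamma(x)$.

To find $J_\gamma$ we integrate over $x$ first. Equation (\ref{ji})
presupposes convergence at $x\to0$, and we take this convergence to be
absolute. At fixed $W$ and $Q^2$ one has $dx=q\,dc/M$ and $\beta<c<1$. Here
and below
\begin{equation}
\beta=\nu/q,\qquad P_1=3+\beta,\qquad P_2=8+9\beta+3\beta^2 .
\end{equation}
The integrand (\ref{HE}) is a polynomial in $c$. In units of
$q^2(1-\beta)^3/12$, the integrals $\int_\beta^1dc$ that we need are
\begin{gather}
cB^2\to P_1,\qquad cC^2\to P_1+\beta P_2,\qquad s^2A\to P_2/q,\nonumber\\
2AB-c\Gamma\to P_1-\beta P_2,\qquad
cQ^2(cA-2B)-B^2(q+\nu c)\to\nu P_1-Q^2P_2/q .
\end{gather}
Collecting terms with $\Gamma=2B^2+C^2$, we arrive at the sum rule
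\begin{equation}
\label{sumrule}
\boxed{\;J_\gamma(\Lambda)=\frac{\alpha}{48\pi M^3}\int_0^{\Lambda^2}
\frac{dQ^2}{Q^2}\int_{M^2}^\infty dW^2\,\frac{(1-\beta)^2}{1+\beta}
\Big[P_1\,{\cal G}_1+\frac{P_2}{q}\,{\cal G}_2\Big]\;}
\end{equation}
in which the elastic point $W=M$ is included and
\begin{align}
{\cal G}_1&=3u_T+u_L+Mw_{TT}+(Q+M\nu/Q)\,w_{LT},\nonumber\\
{\cal G}_2&=\nu(u_T+u_L)+2Qu_{LT}+(Q^2-M\nu)w_{TT}-Q\varepsilon\,w_{LT}.
\label{G}
\end{align}

The new functions are built from the helicity amplitudes used in partial wave
analyses of electroproduction. Let $j_\pm=\mp(j_x\pm ij_y)/\sqrt2$. For a
channel of spin $J$ and parity $\Pi$ relative to the nucleon, define
\begin{equation}
h_{3/2}=\langle\tfrac32|j_+|\tfrac12\rangle,\qquad
h_{1/2}=\langle\tfrac12|j_+|{-\tfrac12}\rangle,\qquad
h_0=\langle\tfrac12|j_L|\tfrac12\rangle .
\end{equation}
By reflection in the $xz$ plane, reversing all helicities multiplies each
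amplitude by $\eta=\Pi(-1)^{J-1/2}$. With $\kappa=J+\frac12$ and
$\lambda=\sqrt{\kappa^2-1}$ one has
$\langle\frac12|S_x|{-\frac12}\rangle=\kappa/2$ and
$\langle\frac32|S_x|\frac12\rangle=\lambda/2$. Equations (\ref{w}) and
(\ref{v}) become the following sums over channels:
\begin{align}
w_T,\,w_{TT}&=\tfrac14\sum\big(|h_{1/2}|^2\pm|h_{3/2}|^2\big), &
v_\perp,\,v_\parallel&=\tfrac18\sum\big(2\lambda\Ree h_{1/2}^*h_{3/2}
\pm\eta\kappa|h_{1/2}|^2\big),\nonumber\\
w_L&=\tfrac12\sum|h_0|^2, & v_L&=\tfrac14\sum\eta\kappa|h_0|^2,\nonumber\\
w_{LT}&=\tfrac1{2\sqrt2}\sum\Ree h_0^*h_{1/2}, &
v_{LT}&=\tfrac1{4\sqrt2}\sum\Ree h_0^*(\eta\kappa h_{1/2}-\lambda h_{3/2}),
\nonumber\\
& & \omega&=\tfrac1{2\sqrt2}\sum\Ree(h_0^*h_{1/2}'-h_0'^*h_{1/2}).
\label{pw}
\end{align}
Reversing the sign of $h_{3/2}$ leaves all four inclusive structure functions
unchanged, but reverses $v_\parallel+v_\perp$. The sum rule thus uses
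interference terms that inclusive scattering does not see.

\section{Photon Angular Momentum of the Proton and Neutron}

We begin with the term in which $X$ is the nucleon itself, so that
${\bf S}=\bm\sigma/2$. The Breit frame current gives $j_L=2MG_E$,
$j_x=-iQG_M\sigma_y$ and $j_y=iQG_M\sigma_x$. Omitting a common factor
$\delta(W^2-M^2)$,
\begin{gather}
w_T=w_{TT}=2v_\perp=-2v_\parallel=\tfrac12Q^2G_M^2,\qquad
w_L=2v_L=2M^2G_E^2,\nonumber\\
w_{LT}=2v_{LT}=MQG_EG_M,\qquad \omega=\frac{M}{2Q}(G_EG_M+2\Omega),
\label{elw}
\end{gather}
where $\Omega=Q^2(G_EG_M'-G_E'G_M)$. With $\tau=Q^2/4M^2$ the kinematics are
$\nu=2M\tau$, $qA=M\nu(2-x)$ and $k^2=\bar xQ^2-x^2M^2$. Equation (\ref{E})
then reduces to
\begin{align}
{\cal E}^{el}={}&-4M^4x^2\bar x\,G_EG_M\nonumber\\
&+M^2(2-x)\Big\{x\bar xQ^2F_PG_M
+2k^2\big[F_DF_P+Q^2(F_DF_P'-F_D'F_P)\big]\Big\},
\label{Eel}
\end{align}
where $F_P=(G_M-G_E)/(1+\tau)$ and $F_D=G_M-F_P$ are the Pauli and Dirac form
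factors. Equation (\ref{G}) gives
\begin{align}
{\cal G}_1&=2M^3\tau\big[2G_E^2+3G_EG_M+(4+6\tau)G_M^2\big],\nonumber\\
{\cal G}_2&=4M^4\tau\big[2\tau G_E^2+(1-\tau)G_EG_M
+2(1+\tau)(\tau G_M^2+\Omega)\big].
\end{align}
We change variables using $\tau=\beta^2/(1-\beta^2)$ and $q=2M\tau/\beta$. The
result is
\begin{align}
J_\gamma^{el}=\frac{\alpha}{6\pi}\int_0^{\beta_\Lambda}d\beta\,\Big\{&
3\beta\,G_E(G_E-G_M)+\frac{4(1+3\beta+\beta^2)}{(1+\beta)^3}G_EG_M\nonumber\\
&+\frac{2\beta(3+5\beta+6\beta^2+2\beta^3)}{(1+\beta)^4(1-\beta)}G_M^2
+\frac{8+9\beta+3\beta^2}{(1+\beta)^3}\,\Omega\Big\},
\label{Jel}
\end{align}
with $\beta_\Lambda=\Lambda/\sqrt{\Lambda^2+4M^2}$. Recoil is included exactly.

Before inserting numbers we test this formula in two limits. For a point
fermion $G_E=G_M=1$. With $y=1+\beta$ the integrand is
\[
\frac{4(y^2+y-1)}{y^3}+\frac2{2-y}-\frac{2(y^3-y+1)}{y^4},
\]
so that for $\Lambda\gg M$
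\begin{equation}
\label{point}
J_\gamma(\Lambda)=\frac\alpha{2\pi}\Big[\frac23\ln\frac{\Lambda^2}{M^2}
+\frac29\Big].
\end{equation}
To compare with the literature we convert to the $\overline{\rm MS}$ scheme.
By Eq.~(3.26) of Ref.~\cite{lux}, the $\overline{\rm MS}$ value of $xH_\gamma$
exceeds its value at $\Lambda=\mu$ by
\[
\frac{\alpha}{2\pi}\int_x^1\frac{dz}{z}
\big\{-[1+(1-z)^2]\ln(1-z)-z^2\big\}F_2(x/z).
\]
The expression in braces integrates to $7/9$ over $0<z<1$. This short-distance
kernel does not depend on the state of the target, so it applies to
$H_\gamma+E_\gamma$ as well. Hence
\begin{equation}
\label{msbar}
J_\gamma^{\overline{\rm MS}}(\mu)=J_\gamma(\Lambda=\mu)
+\frac{7\alpha}{18\pi}\sum_qe_q^2J_q(\mu),
\end{equation}
up to terms of order $\alpha\alpha_s$ and inverse powers of $\mu$. For the
electron the constant $2/9$ in Eq.~(\ref{point}) becomes $11/18$. This agrees
with the value $\frac12(\frac{17}9-\frac23)$ that follows from Eqs.~(16) and
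(18) of Ref.~\cite{jsyzz}. Equation (\ref{Eel}) also gives
$xE_\gamma=-\alpha\bar x^2/\pi$, whose integral is the known $-\alpha/3\pi$
\cite{bhms}.

The second limit is a static source: $M\to\infty$ at fixed $G_E(Q)$ and
$m(Q)=G_M/2M$. Then $\beta\to Q/2M$. After an integration by parts,
Eq.~(\ref{Jel}) becomes
\begin{equation}
\label{static}
J_\gamma^{el}\to-\frac{4\alpha}{3\pi}\int_0^\infty dQ\,Q\,m\,\frac{dG_E}{dQ}
+\frac\alpha\pi\int_0^\infty dQ\,Q\,m^2 .
\end{equation}
For a point dipole inside a spherical charge cloud, $m$ is constant and
$\int_0^\infty G_E\,dQ=\frac\pi2\langle1/R\rangle$. The first term is then
$\frac23\alpha m\langle1/R\rangle$, which is the average of
Eq.~(\ref{classical}) over the cloud. The second term has no classical
counterpart. It arises because the components of the magnetic moment do not
commute, as the $\Delta$ contribution below will confirm.

For the nucleon the elastic integral converges as $\Lambda\to\infty$. Take
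$G_E=ZG_{dip}$ and $G_M=\mu_0G_{dip}$, with
\begin{equation}
G_{dip}=\Big(1+\frac{Q^2}{0.71\,{\rm GeV}^2}\Big)^{-2}
=\Big(\frac{1-\beta^2}{1+3.96\beta^2}\Big)^2 .
\end{equation}
Then $\Omega=0$. Simpson's rule, applied by hand with step $0.05$ in $\beta$,
gives
\begin{equation}
J_\gamma^{el}=\frac\alpha{6\pi}\big[0.086\,Z(Z-\mu_0)+0.809\,Z\mu_0
+0.152\,\mu_0^2\big].
\end{equation}
Doubling the step changes each coefficient by less than $0.001$. With
$(Z,\mu_0)=(1,2.793)$ and $(0,-1.913)$,
\begin{equation}
\label{numbers}
J_\gamma^{el}(p)=1.27\times10^{-3},\qquad
J_\gamma^{el}(n)=0.22\times10^{-3}.
\end{equation}
These numbers are only as accurate as the dipole form, which in particular
neglects the electric form factor of the neutron. Any fit to the data can be
used in Eq.~(\ref{Jel}) instead.

The lowest resonance is the $\Delta(1232)$. For a magnetic dipole transition
to $J=\frac32$ one has $h_0=0$ and $h_{3/2}=\sqrt3h_{1/2}$. Equation
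(\ref{pw}) gives $w_{TT}=-\frac12w_T$ and $v_\parallel+v_\perp=\frac32w_T$, so
\begin{equation}
\label{delta}
{\cal G}_1=\big(3\nu+\tfrac52M-\tfrac92W\big)w_T,\qquad
{\cal G}_2=\big[\nu^2-\tfrac32\nu(W-M)-\tfrac12Q^2\big]w_T .
\end{equation}
This provides a test of the spin-weighted terms. Consider a static rigid
rotor, for which $N$ and $\Delta$ are degenerate and the components of the
magnetic moment commute. Commutativity means that the total $w_{TT}$ vanishes,
so $w_T^\Delta=2w_T^N$. The terms quadratic in the magnetic moment are then
proportional to ${\cal G}_1=4Mw_T^N-2Mw_T^\Delta=0$. The second term of
Eq.~(\ref{static}) is cancelled, as it must be for a classical source.

For the physical resonance we use the narrow-width form
$w_T=\frac12q^2G_*^2\,\delta(W^2-M_\Delta^2)$, with
$G_*=3G_{dip}\exp(-0.23\,Q^2/{\rm GeV}^2)$, which is close to the fit of
Ref.~\cite{maid}. A hand quadrature of Eqs.~(\ref{sumrule}) and (\ref{delta})
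gives $J_\gamma^\Delta\approx-4\times10^{-5}$ for either nucleon. At the
physical mass splitting the $\Delta$ thus cancels only a small part of the
elastic term.

We have not evaluated the remaining inelastic contribution, which requires
partial wave input. Its size can be related to a radius by an argument like
that of Ref.~\cite{ineq}. Let $\langle x\rangle_{in}$ be the inelastic part of
$\int xH_\gamma\,dx$, which is an integral of $\tr|\Psi/Q^2|^2$. Let
$b^2\langle x\rangle_{in}$ be the same integral of
$\bar x^2\tr|\nabla_k(\Psi/Q^2)|^2$. Then $b$ is the momentum-weighted rms
impact parameter of these photons. The Cauchy--Schwarz inequality, applied to
${\cal E}$ in Eq.~(\ref{traces}), gives
\begin{equation}
\big|J_\gamma-J_\gamma^{el}-\tfrac12\langle x\rangle_{in}\big|
\le\frac{Mb}{\sqrt2}\,\langle x\rangle_{in}.
\end{equation}
With $\langle x\rangle_{in}\le0.005$ \cite{nnpdf}, a value $J_\gamma=0.15$
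would need $b>8$ fm. This is about ten times the radius of the proton, although
the long-range Coulomb field is already counted in $J_\gamma^{el}$.

Finally we turn to the orbital distribution. In the static limit, at fixed
$Mx$, one has $\bar x\to1$ and $D\to Mc$. By Eqs.~(\ref{L}) and (\ref{elw}),
the $G_EG_M$ part of ${\cal S}+{\cal L}$ becomes
\begin{equation}
2scAC\,(w_{LT}-2v_{LT})=0 .
\end{equation}
The charge--dipole field therefore gives equal and opposite contributions to
$\Delta\gamma(x)$ and $\ell_\gamma(x)$, although it contributes to $J_\gamma$.
This agrees with the fact that Eq.~(\ref{classical}) equals
$e{\bf R}\times{\bf A}$, the potential angular momentum \cite{waka}, which the
canonical decomposition assigns to the charges.

At $x=0$ one has $B=0$, $A=C=Q^2/q$ and $c=\beta$. The elastic term of
Eq.~(\ref{L}) is then $Q^4F_P^2$, so that
\begin{equation}
\label{smallx}
\ell_\gamma^{el}(x)\simeq\frac1x\,\frac{\alpha}{4\pi M^2}\int dQ^2\,F_P^2(Q^2)
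\qquad(x\to0).
\end{equation}
Unlike $J_\gamma$, the first moment of $\ell_\gamma$ cannot be split into
finite elastic and inelastic parts. For $W>M$ and $Q\to0$, Eq.~(\ref{L}) at
$x=0$ gives ${\cal L}/Q^4\to2g_1/\nu^2$. At the real photon point the
integrand of the full $1/x$ term is therefore proportional to
\begin{equation}
F_P^2(0)+2\int_{W>M}dW^2\,\frac{g_1}{\nu^2}.
\end{equation}
The vanishing of this combination is the Gerasimov--Drell--Hearn sum rule
\cite{gdh}.

\section{Discussion and Conclusions}

We have expressed the electromagnetic field angular momentum of the nucleon
through matrix elements of the current between physical states. Equation
(\ref{sumrule}) holds at order $\alpha$ for any stable spin $1/2$ hadron and
involves no model of its structure. The quark mass and the quark--diquark
distance, on which the estimate of Ref.~\cite{singleton} depended, do not
appear. Equations (\ref{HE}) and (\ref{L}) extend the exact results of
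Ref.~\cite{lux} from the momentum and helicity of the photon to its total and
orbital angular momentum. The additional input consists of the spin-weighted
functions and the Wronskian in Eq.~(\ref{pw}).

With dipole form factors the elastic term is about $0.25\%$ of the proton
spin, some $120$ times smaller than the current-mass estimate, and it is six
times smaller again for the neutron. The $\Delta(1232)$ lowers the proton
value by about $3\%$. These are partial results and not a value for the whole
of $J_\gamma$. The total also contains the other inelastic channels, and it
depends on the scale through the known evolution
$dJ_\gamma/d\ln\mu^2=(2\alpha/3\pi)\sum_qe_q^2J_q$ \cite{ji}. A full
evaluation would use partial wave amplitudes in Eq.~(\ref{pw}) at low $Q^2$,
and the quark angular momenta at high $Q^2$.

The derivation relies on the linearity of Maxwell's equations and on the gauge
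invariance of $F^{\mu\nu}$. It does not carry over to the color field, which
Ref.~\cite{singleton} also discussed, and we make no claim about $J_g$.

\begin{thebibliography}{99}
\bibitem{emc} J. Ashman {\it et al.}, Phys. Lett. B {\bf 206}, 364 (1988).
\bibitem{ji} X. Ji, Phys. Rev. Lett. {\bf 78}, 610 (1997).
\bibitem{jm} R. L. Jaffe and A. Manohar, Nucl. Phys. B {\bf 337}, 509 (1990).
\bibitem{singleton} D. Singleton, {\it ``Electromagnetic'' Contribution to the
Nucleon Spin}, arXiv preprint (October 1997).
\bibitem{lux} A. V. Manohar, P. Nason, G. P. Salam and G. Zanderighi,
JHEP {\bf 12}, 046 (2017), arXiv:1708.01256.
\bibitem{nnpdf} V. Bertone, S. Carrazza, N. P. Hartland and J. Rojo,
SciPost Phys. {\bf 5}, 008 (2018).
\bibitem{dfpv} D. de Florian, L. Palma Conte and G. F. Volonnino,
arXiv:2406.03414.
\bibitem{bhms} S. J. Brodsky, D. S. Hwang, B.-Q. Ma and I. Schmidt,
Nucl. Phys. B {\bf 593}, 311 (2001).
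\bibitem{jsyzz} X. Ji, A. Sch\"afer, F. Yuan, J.-H. Zhang and Y. Zhao,
arXiv:1511.08817.
\bibitem{htx} Y. Hagiwara, X.-B. Tong and B.-W. Xiao, arXiv:2401.12840.
\bibitem{aa} Z. Asmaee and K. Azizi, arXiv:2608.23788.
\bibitem{burkardt} M. Burkardt, Int. J. Mod. Phys. A {\bf 18}, 173 (2003).
\bibitem{wigner} C. Lorc\'e and B. Pasquini, Phys. Rev. D {\bf 84}, 014015
(2011); Y. Hatta, Phys. Lett. B {\bf 708}, 186 (2012).
\bibitem{melosh} H. J. Melosh, Phys. Rev. D {\bf 9}, 1095 (1974).
\bibitem{maid} D. Drechsel, S. S. Kamalov and L. Tiator,
Eur. Phys. J. A {\bf 34}, 69 (2007).
\bibitem{ineq} M. Burkardt, Phys. Lett. B {\bf 582}, 151 (2004).
\bibitem{waka} M. Wakamatsu, Phys. Rev. D {\bf 81}, 114010 (2010).
\bibitem{gdh} S. B. Gerasimov, Sov. J. Nucl. Phys. {\bf 2}, 430 (1966);
S. D. Drell and A. C. Hearn, Phys. Rev. Lett. {\bf 16}, 908 (1966).
\end{thebibliography}
\end{document}
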